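# Bayes-Optimal Bandit Policies Can Leave a Winner

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the finite-horizon Bayesian bandit with independent Bernoulli arms. Its best-known structural property is the *stay-with-a-winner* rule: an optimal arm that yields a success remains optimal. Berry proved this for two arms in 1972, and the rule has since been quoted for any number of arms. We show that it is false for every number of arms from three upwards. Every optimal policy may win in the first round and then switch, with probability arbitrarily close to one. Conjugacy and symmetry do not restore the rule: with many arms drawn i.i.d. from a suitable Beta prior, no optimal policy obeys it.

## 1 Introduction

A decision-maker has $n$ rounds and $K$ arms. Each arm yields a success with an unknown probability, drawn independently from a known prior. She wishes to maximize the expected number of successes. An optimal policy is given by backward induction over a very large state space, and few general facts about its shape are known.

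The best known is that one should *stay with a winner*. A success makes the chosen arm look better and says nothing about the others, so there seems to be no reason to leave. Berry (1972) proved that this reasoning is right for two arms with arbitrary independent priors. His argument follows a single quantity, the advantage of one arm over the other, and does not extend to more arms. This leaves the following question.

> **(Q)** Is it optimal to stay with a winner when there are three or more independent arms?

The evidence points to a positive answer. Under infinite-horizon geometric discounting, the rule holds for any number of arms, because a success raises the Gittins index. The finite-horizon rule for $K$ arms with conjugate priors has even been stated as a known fact (Edwards et al., 2017, Lemma 7).

**Our contributions.** We answer (Q) in the negative, in two forms.

First, Berry's theorem is sharp. For every $K\ge3$ and $n\ge2000$, we give an explicit instance in which every optimal policy pulls arm 1 and leaves it after a success. For long horizons, that success can be made almost certain.

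Second, the rule fails in the Beta–Bernoulli model, even when all arms have the same prior. This result needs many arms. In both results the violation occurs on the path of play, however ties are broken.

The cause is an effect that needs three arms. One arm can be worth pulling because it tells us whether to try a second arm, whose value is about to expire. A success settles that question, and a third arm then becomes the best choice.

**Additional motivation.** Staying with a winner underlies the play-the-winner design for clinical trials (Zelen, 1969) and the success-run strategies for infinitely many arms (Berry et al., 1997). It also serves as a standard against which heuristics are judged (Edwards et al., 2017). Our results show that a policy that leaves a winner has not necessarily made a mistake.

### 1.1 Related Work

The rule goes back to Robbins (1952). Bradt et al. (1956) proved it for two arms of which one is known, and showed that it can fail for dependent arms. Berry (1972) proved it for two independent arms. Later work extends this to non-increasing discount sequences (Berry and Fristedt, 1985), to certain dependent priors (Samaranayake, 1992), and to exponential families (Yu, 2011). To our knowledge, all finite-horizon proofs are for two arms, and no counterexample with independent arms was known for this objective. Jacko (2019) surveys the two-armed problem. For geometric discounting, see Gittins and Jones (1974) and Kelly (1981).

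Edwards et al. (2017) deduce their $K$-armed statement from Berry and Fristedt (1985) and Yu (2011). Theorem 4.2 below refutes that statement. Their own counterexamples for the knowledge-gradient policy use two arms and are unaffected.

Our use of reordering draws on Banihashem et al. (2026), who prove learning failures for a sequence of short-lived Bayesian agents. They control a finite-horizon optimal policy without computing it:

- Reordering pulls gives a condition, stated at an optimistic posterior, under which an arm is not chosen.
- A prescribed prefix of rewards puts the condition in force.
- A martingale bound keeps it in force.

The proof of Theorem 4.2 has similar steps, for a single long-lived agent. Reordering arguments themselves date back to Bradt et al. (1956) and Berry (1972).

## 2 Model and Preliminaries

There are $K$ arms and $n$ rounds. Arm $i$ has a mean $\mu_i\in[0,1]$, and the means are independent under the prior. In each round a policy pulls one arm $i$ and observes a $\mathrm{Bernoulli}(\mu_i)$ reward. The *value* $\mathrm{val}(\pi)$ of a policy $\pi$ is its expected total reward. Equivalently, it is the expected sum of the means of the pulled arms.

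**Optimality.** Fix the current posteriors. Let $V_m$ be the optimal value with $m$ rounds left, and let $Q_m(i)$ be the best value among policies that start with arm $i$. Arm $i$ is *optimal* if $Q_m(i)=V_m$.

**Definition 2.1.** A policy *stays with winners* if, with probability one, every success before round $n$ is followed by a pull of the same arm.

Thus we only ask whether *some* optimal policy stays with winners. This is the weakest form of the rule.

**Binary arms.** An arm is *binary* if its mean is $1$ with probability $p$ and $0$ otherwise. All binary arms in an instance share the same $p$. The first pull of such an arm, called a *test*, reveals its mean. With $m$ rounds left and a fallback arm of mean $x$, testing it and keeping the better arm gains
$$\gamma(m,x):=pm(1-x)-(1-p)x .$$
This function is non-decreasing in $m$, and affine and decreasing in $x$.

**Beta posteriors.** The distribution $\mathrm{Beta}(\alpha,\beta)$ has *weight* $\alpha+\beta$ and mean $\alpha/(\alpha+\beta)$. A success adds one to $\alpha$, and a failure adds one to $\beta$.

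## 3 Comparing Policies

This section collects the comparisons that we use in place of backward induction. The proofs are in Appendix B.

**Lemma 3.1.** For $m\ge1$ we have $V_{m+1}\ge V_m+V_m/m$. Hence, if $V_m>ma$, an arm with known mean $a$ is not optimal with $m+1$ rounds left.

**Lemma 3.2.** Let $j$ be a binary arm, and let $V'$ denote optimal values without it. For $m\ge2$,
$$Q_m(j)\le V'_m+\gamma\big(m,\;V'_{m-1}/(m-1)\big).$$
For $m\ge1$, if $j$ is optimal and another arm has posterior mean $x$, then $\gamma(m,x)\ge0$.

In the remaining lemmas, $m\ge2$ rounds are left, there are two distinguished arms $A$ and $B$, and all other arms are binary. Let $W$ be the optimal value using only $A$ and $B$. The *score* of a run is
$$\Gamma:=\sum_i\gamma(m_i,X_i).$$
The sum is over the tests made. At the $i$-th test, $m_i$ is the number of rounds left, including the current one, and $X_i$ is the posterior mean of $A$. The score bounds what the binary arms can add.

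**Lemma 3.3.** For every policy $\pi$ there is a policy $\pi^\circ$, using only $A$ and $B$, with $\mathrm{val}(\pi)\le\mathrm{val}(\pi^\circ)+\mathbb E[\Gamma]$. If $\pi$ starts with $A$, so does $\pi^\circ$.

Conversely, a score can be collected at a small price. An *$N$-schedule* makes at most $N$ moves, in consecutive rounds starting now. Each move is a pull of $A$ or a test of a new binary arm. Its choices depend only on the rewards of $A$ and on private randomness.

**Lemma 3.4.** Suppose that $pm\le1$, that $N\le m$, and that there are at least $N$ binary arms. Let $\kappa=\mathbb E(\mu_B-\mu_A)^+$. If every term in the score $\Gamma$ of an $N$-schedule is non-negative, then
$$V_m\ge W+(1-Np)\,\mathbb E[\Gamma]-2N\kappa .$$

The last lemma is our condition for an arm not to be pulled. Let $g_m(a)$ be the maximum of $\mathbb E[(\mu_B-a)T]$ over stopping times $0\le T\le m$ for the rewards of $B$.

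**Lemma 3.5.** For any $a$, a policy that uses only $A$ and $B$ and starts with $A$ has value at most
$$W-g_m(a)/m+m\,\mathbb E(\mu_A-a)^+ .$$

## 4 Main Results and Techniques

Our first result is an explicit three-armed instance.

**Theorem 4.1.** Fix $r\in(0,\frac1{10}]$ and $n\ge2/r^3$. Put
$$b=1-r,\qquad p=\frac{b}{(n-2)r+b},\qquad \varepsilon=\frac{2}{(nr)^2}.$$
Consider three independent arms:

- $\mu_1=b+1/n$ with probability $1-2r$, and $\mu_1=0$ otherwise;
- $\mu_2=1$ with probability $p$, and $\mu_2=0$ otherwise;
- $\mu_3=1$ with probability $\varepsilon$, and $\mu_3=b$ otherwise.

Every optimal policy pulls arm 1 in round 1. This pull succeeds with probability greater than $1-3r$. After a success, every optimal policy pulls arm 3.

**Remark.** Adding arms with mean $0$ gives the same conclusion for every $K\ge3$. The conclusion amounts to finitely many strict inequalities between quantities that are continuous in the priors. So it also holds for nearby priors with smooth positive densities.

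Our second result concerns identical conjugate priors.

**Theorem 4.2.** Let $n$ be sufficiently large and let $K\ge n^{2/3}$. There is $\eta_0>0$ such that the following holds for all $\eta\in(0,\eta_0)$. If $\mu_1,\dots,\mu_K$ are i.i.d. $\mathrm{Beta}(\eta,n\eta)$, then no optimal policy stays with winners.

### 4.1 Proof Sketches for the Theorems

The full proofs are in Appendices C and D.

**Theorem 4.1 (three arms).** Arm 2 is worth testing only in the first two rounds, and only if arm 1 has already failed. So the only way to profit from arm 2 is to start with arm 1. This profit is of order $r/n$. Moving arm 1 to the front costs only about $\varepsilon$, because that arm would nearly always be tried anyway. After a success, arm 1 is known and is barely better than $b$. The small chance that arm 3 is perfect then justifies exploring it.

**Theorem 4.2 (identical Beta priors).** As $\eta\to0$, untouched arms become binary, yet every reward sequence keeps positive probability. Assume that an optimal policy stays with winners, and feed it rewards of our choice. We first build a well-known arm $A$ whose mean is near the level at which tests break even. We then build a less-known arm $B$ that is worth exploring but is rarely better than $A$.

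The policy cannot now pull $A$. If it did, a run of successes would hold it on $A$ until tests were useless, and Lemma 3.5 shows that $A$ is not optimal at that optimistic posterior. The policy must therefore spend many rounds on $B$, during which the tests lose value. Deleting those rounds and learning about $A$ at once is strictly better, which is a contradiction.

## 5 Discussion and Extensions

**The cost of the rule.** Our theorems concern exact optimality. With few arms, imposing the rule is never expensive, by an elementary buffering argument.

**Proposition 5.1.** Some policy that stays with winners has value at least $V_n-K$.

*Proof.* Simulate an optimal policy $\pi$, keeping a buffer of unused rewards for each arm. When $\pi$ requests an arm with an empty buffer, pull that arm until it fails or time ends. Serve all requests from the buffers. This policy stays with winners. Each of its failures is either served to $\pi$ or left in a buffer, and a buffer holds at most one failure. ∎

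**Few arms with Beta priors.** The horizon and the number of arms in Theorem 4.2 are very large, and we have not tried to reduce them. The proof uses many untouched arms to magnify the cost of delay. We do not know whether the rule can fail for three arms with Beta priors, or for any number of arms with the uniform prior.

## Impact Statement

This work is theoretical. Its practical message is limited: an exact solver for multi-armed designs should not discard actions merely because they switch after a success.

## References

- Banihashem, K., Collina, N., and Slivkins, A. (2026). Bandit social learning with exploration episodes. arXiv:2602.05835.
- Berry, D. A. (1972). A Bernoulli two-armed bandit. *Ann. Math. Statist.* 43, 871–897.
- Berry, D. A., Chen, R. W., Zame, A., Heath, D. C., and Shepp, L. A. (1997). Bandit problems with infinitely many arms. *Ann. Statist.* 25, 2103–2116.
- Berry, D. A. and Fristedt, B. (1985). *Bandit Problems: Sequential Allocation of Experiments.* Chapman and Hall.
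- Bradt, R. N., Johnson, S. M., and Karlin, S. (1956). On sequential designs for maximizing the sum of $n$ observations. *Ann. Math. Statist.* 27, 1060–1074.
- Edwards, J., Fearnhead, P., and Glazebrook, K. (2017). On the identification and mitigation of weaknesses in the knowledge gradient policy for multi-armed bandits. *Probab. Engrg. Inform. Sci.* 31. Numbering follows arXiv:1607.05970.
- Gittins, J. C. and Jones, D. M. (1974). A dynamic allocation index for the sequential design of experiments. In *Progress in Statistics*, 241–266.
- Jacko, P. (2019). The finite-horizon two-armed bandit problem with binary responses. arXiv:1906.10173.
- Kelly, F. P. (1981). Multi-armed bandits with discount factor near one: the Bernoulli case. *Ann. Statist.* 9, 987–1001.
- Marchal, O. and Arbel, J. (2017). On the sub-Gaussianity of the Beta and Dirichlet distributions. *Electron. Commun. Probab.* 22.
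- Robbins, H. (1952). Some aspects of the sequential design of experiments. *Bull. Amer. Math. Soc.* 58, 527–535.
- Samaranayake, K. (1992). Stay-with-a-winner rule for dependent Bernoulli bandits. *Ann. Statist.* 20, 2111–2123.
- Yu, Y. (2011). Structural properties of Bayesian bandits with exponential family distributions. arXiv:1103.3089.
- Zelen, M. (1969). Play the winner rule and the controlled clinical trial. *J. Amer. Statist. Assoc.* 64, 131–146.

## Appendix A: Additional Preliminaries

**Reward tapes.** Each arm $i$ has a tape of rewards that are i.i.d. given $\mu_i$, and its $\ell$-th pull reads the $\ell$-th entry. We couple policies by running them on the same tapes. A randomized policy is a mixture of deterministic ones, of which there are finitely many. An arm known to have mean $0$ does not affect optimal values.

**Beta tails.** Let $\mu$ be Beta with weight $\tau$ and mean $x$. Marchal and Arbel (2017) show that $\mu$ is sub-Gaussian with variance proxy $1/(4(\tau+1))$. So for $d>0$,
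$$\Pr[\mu\ge x+d]\le e^{-2\tau d^2},\qquad \Pr[\mu\le x-d]\le e^{-2\tau d^2},\qquad \mathbb E(\mu-x-d)^+\le\frac{e^{-2\tau d^2}}{4\tau d}. \tag{1}$$
The third bound follows by integrating the first.

For a lower bound, suppose that $\tau\to\infty$, $x\to\frac12$ and $d\to0$. By Stirling's formula, the density of $\mu$ at $z$ is
$$(1+o(1))\sqrt{\frac{\tau x(1-x)}{2\pi}}\;\frac{e^{-\tau\,\mathrm{KL}(x\|z)}}{z(1-z)} .$$
For $z\to\frac12$ we have $\mathrm{KL}(x\|z)=(2+o(1))(z-x)^2$. Integrating over $[x+d,\,x+d+\tau^{-1/2}]$ gives
$$\Pr[\mu\ge x+d]\ge\Omega(1)\cdot\exp\!\big(-(2+o(1))\,\tau\,(d+\tau^{-1/2})^2\big). \tag{2}$$

**Stability.** Under further pulls, the posterior means $X_0=x,X_1,\dots$ form a martingale with increments at most $1/\tau$ in absolute value. By Azuma's inequality, with probability at least $1-2ne^{-(\log n)^2/2}$,
$$|X_j-x|\le\sqrt j\,(\log n)/\tau\qquad\text{for all }j\le n. \tag{3}$$

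## Appendix B: Proofs for Section 3

**Proof of Lemma 3.1.** Play optimally for $m$ rounds. Then repeat the arm used in a uniformly random one of these rounds. The last round has expected reward $V_m/m$. Starting with a known arm of mean $a$ gives only $a+V_m$. ∎

**Proof of Lemma 3.2.** Let $v=V'_{m-1}/(m-1)$. Then $Q_m(j)=pm+(1-p)(m-1)v$, and $V'_m\ge mv$ by Lemma 3.1. Subtracting gives $Q_m(j)-V'_m\le\gamma(m,v)$.

The second claim follows because $V_m\ge V'_m$ and $v\ge x$. For $m=1$ it holds because $\gamma(1,x)=p-x$. ∎

**Proof of Lemma 3.3.** The policy $\pi^\circ$ simulates $\pi$ with privately drawn copies of the binary arms. Whenever $\pi$ pulls one of them, $\pi^\circ$ pulls $A$ and ignores the reward. The simulated run has the same law as a run of $\pi$, jointly with $\mu_A$ and $\mu_B$.

So $\mathrm{val}(\pi)-\mathrm{val}(\pi^\circ)$ is the expected sum of $\mu_j-\mu_A$ over the rounds in which $\pi$ pulls an arm $j\notin\{A,B\}$. The arm of the $i$-th test contributes at most $m_i(1-\mu_A)$ if its mean is $1$, and at most $-\mu_A$ otherwise. Given the history before that test, the expectation of this bound is $\gamma(m_i,X_i)$. ∎

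**Proof of Lemma 3.4.** Execute the schedule on a fixed list of $N$ binary arms. If a test succeeds, keep that arm to the end. Otherwise, once the schedule stops, discard its data and run an $m$-round policy of value $W$ until time runs out.

Let $D$ be the number of rounds not given to this last policy. Each of its $D$ omitted rounds would have had mean at most $\mu_A+(\mu_B-\mu_A)^+$. The $i$-th test is reached with probability $(1-p)^{i-1}$, independently of the schedule. Measuring our $D$ rounds against $\mu_A$, the value is therefore at least
$$W+\mathbb E\sum_i(1-p)^{i-1}\gamma(m_i,X_i)-\mathbb E\big[D(\mu_B-\mu_A)^+\big].$$

We have $(1-p)^{i-1}\ge1-Np$. Also $D\le N+m\mathbf 1_E$, where $E$ is the event that some listed arm has mean $1$. This event is independent of $(\mu_A,\mu_B)$ and has probability at most $Np$. So the last expectation is at most $(N+mNp)\kappa\le2N\kappa$. ∎

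**Proof of Lemma 3.5.** We first show that
$$g_{m-1}(a)\le(1-1/m)\,g_m(a). \tag{4}$$
Take a stopping time $T\le m-1$ and add one more pull with probability $T/(m-1)$. This multiplies $\mathbb E[(\mu_B-a)T]$ by $m/(m-1)$. Randomization does not increase the maximum, so (4) follows.

Let $\pi$ be the given policy, which we may take to be deterministic. Let $M\le m-1$ be its number of pulls of $B$, and let $T$ attain $g_m(a)$. Define $\pi'$ as follows. It pulls $B$ for $T$ rounds and stores the rewards. It then runs $\pi$ until time ends, serving the first $T$ requests for $B$ from the store.

If $M\ge T$, both policies make the same pulls. If $M<T$, then $\pi'$ pulls $B$ exactly $T$ times. Hence
$$\mathrm{val}(\pi')-\mathrm{val}(\pi)=\mathbb E\big[(\mu_B-\mu_A)(T-M)^+\big]\ge\mathbb E\big[(\mu_B-a)(T-\min(T,M))\big]-m\,\mathbb E(\mu_A-a)^+ .$$
Given the tape of $A$, the variable $\min(T,M)$ is a stopping time for the tape of $B$, and it is at most $m-1$. So the first term on the right is at least $g_m(a)-g_{m-1}(a)$. Now use (4) and $\mathrm{val}(\pi')\le W$. ∎

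## Appendix C: Proof of Theorem 4.1

Let $h=b+1/n$, and let $q=(1-2r)h$ be the success probability of arm 1. The assumptions give $n\ge2000$ and $nr\ge200$. They also give
$$q\ge0.72,\qquad 2r\le1-q<3r,\qquad pr\ge0.8/n,\qquad \varepsilon\le r/n .$$
By the choice of $p$,
$$\gamma(m,b)=(m-n+2)\,pr,\qquad p(n-2)+1-p=(1-p)/r. \tag{5}$$
Write $W_m$ for the optimal value using only arms 1 and 3, at the current posteriors.

**Step 1: arm 1 is worth trying.** Suppose that arm 1 is untouched and $m\ge n/2$ rounds remain. Pull it, keep it after a success, and otherwise use arm 3. Since $\mu_3\ge b$, this earns at least
$$q+(m-1)(b+q/n)\ \ge\ mb+mq/n-2rb .$$
As $2rb\le0.18\le0.36\,m/n$, we obtain, for any posterior of arm 3,
$$W_m/m\ge b+1/(3n). \tag{6}$$

**Step 2: a policy that does not start with arm 1 earns at most $W_n$.** For $m\in\{n-1,n\}$, equation (5) gives
$$\gamma\Big(m,\,b+\frac1{3n}\Big)\le2pr-\frac{1-p}{3nr}=(1-p)\Big(\frac{2b}{n-2}-\frac1{3nr}\Big)<0. \tag{7}$$
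By (6), (7) and Lemma 3.2, we have $Q_m(2)\le W_m$ for these $m$ whenever arm 1 is untouched. This handles policies that start with arm 2.

With at most $n-2$ rounds left, an untouched arm 2 adds no value. Indeed, apply Lemma 3.3 with $A$ equal to arm 3. Every term of the score is at most $\gamma(n-2,b)=0$.

It follows that, after a first pull of arm 3, each of the three choices in round 2 has value at most the current $W_{n-1}$. Thus $Q_n(3)\le W_n$.

**Step 3: without arm 2, starting with arm 1 is almost free.** Take a deterministic optimal policy for arms 1 and 3 whose choices depend only on the posteriors and the round.

Suppose that arm 3 fails within the first $\lfloor n/2\rfloor$ rounds, while arm 1 is untouched. Then $\mu_3=b$ is known, and the posteriors stay fixed until arm 1 is pulled. Never pulling it is suboptimal by (6), so the policy surely pulls it. Therefore the policy avoids arm 1 altogether with probability at most $\varepsilon+b^{\lfloor n/2\rfloor}$.

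Now pull arm 1 first, store the reward, and then follow this policy, using the stored reward at its first request for arm 1. If that request comes, we make the same pulls in a different order. Otherwise we lose at most $1$. So some policy on arms 1 and 3 starts with arm 1 and earns at least $W_n-\varepsilon-b^{\lfloor n/2\rfloor}$.

**Step 4: arm 1 is the unique optimal first pull.** Suppose that arm 1 fails in round 1. The posterior probability of $\mu_1=h$ is then at most $r/(r+2r)=1/3$.

Consider a continuation on arms 1 and 3 that pulls arm 1 a further $M$ times. The event $M\ge1$ is independent of $\mu_1$, so
$$\mathbb E[(\mu_1-\mu_3)M]\le\mathbb E[(\mu_1-b)M]\le\Pr[M\ge1]\Big(\frac13-\frac23\,b\Big)\le0 .$$
The best such continuation therefore always pulls arm 3, whose mean is $b+\varepsilon r$. By (5), testing arm 2 in round 2 improves on it by
$$\gamma(n-1,\,b+\varepsilon r)=pr-\varepsilon(1-p+pr)\ge pr-\varepsilon>0 .$$
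Combining this with Step 3,
$$Q_n(1)-W_n\ \ge\ 2r(pr-\varepsilon)-\varepsilon-b^{\lfloor n/2\rfloor}\ \ge\ 0.4\,r/n-b^{\lfloor n/2\rfloor}.$$
Since $r\ge n^{-1/3}$, the right side is at least $0.4\,n^{-4/3}-\exp(-n^{2/3}/3)$, which is positive for $n\ge2000$. By Step 2, arm 1 is the only optimal first pull.

**Step 5: after a success, only arm 3 is optimal.** Now $\mu_1=h$ is known. Pull arm 3 until it fails, and then use arm 1. If $\mu_3=b$, this spends at most $1/r$ rounds on arm 3 in expectation, at a cost of $1/n$ each. Hence
$$V_{n-2}-(n-2)h\ \ge\ \varepsilon(n-2)\Big(r-\frac1n\Big)-\frac1{nr}\ >\ 0 .$$
By Lemma 3.1, arm 1 is not optimal in round 2. Arm 2 is not optimal either, by Lemma 3.2, because (7) gives $\gamma(n-1,h)<0$. ∎

## Appendix D: Proof of Theorem 4.2

Throughout, $n$ is sufficiently large, and all estimates are uniform in $K$. A quantity is *negligible* if it is $O(n^{-c})$ for every constant $c$.

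### D.1 Passing to the limit

Fix $n$ and $K$, and suppose that the theorem fails. Then for a sequence $\eta\to0$ there are optimal policies that stay with winners. We may take them to be deterministic and, along a subsequence, all equal to one policy $\pi$.

A *$\pi$-history* is a history in which the arms are chosen by $\pi$ and the rewards are arbitrary. For $\eta>0$, every $\pi$-history has positive probability. So after each of them, $\pi$ stays with winners and its continuation is optimal.

As $\eta\to0$, the posterior of an arm with $s$ successes and $f$ failures converges weakly. The limit is:

- $\mathrm{Beta}(s,f)$ if $s,f\ge1$;
- a point mass at $1$ if $s>f=0$, and at $0$ if $f>s=0$;
- the binary prior with $p=1/(n+1)$ if $s=f=0$.

Policy values are continuous in the posteriors. From now on we use the limiting posteriors, and we have:

> $(\ast)$ After every $\pi$-history, the continuation of $\pi$ is optimal. If the history ends in a success, $\pi$ repeats the arm.

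We derive a contradiction from $(\ast)$. With this $p$,
$$\gamma(m,x)=\frac{m+n}{n+1}\,(\lambda_m-x),\qquad\text{where }\lambda_m:=\frac m{m+n}.$$
For real $m\in[1,n]$, the prefactor lies in $[1,2]$, we have $\lambda_m\le\frac12$, and the derivative of $\lambda_m$ in $m$ lies in $[\frac1{4n},\frac1n]$.

Put $w=n^{-0.35}\log n$. By (1), a Beta variable of weight at least $n^{0.7}$ is within $w$ of its mean, except with negligible probability.

### D.2 Building arm $A$

Let $A$ be the first arm that $\pi$ pulls. Give it $s_A=\lceil n^{0.7}\rceil$ successes, during which $\pi$ stays on it. Then give it failures until $\pi$ chooses a different arm.

**Claim D.1.** Suppose that $A$ has been pulled in all of the first $t>s_A$ rounds, with these rewards, and that $m=n-t\ge2$. If $s_A/t\le\lambda_m-2w$, then $\pi$ does not pull $A$ next.

*Proof.* Suppose that it does. Let $\sigma\in[1,m]$ be the number of further pulls of $A$ before the first test, with $\sigma=m$ if there is no test. Untouched arms are exchangeable, so we may assume that the first test is always of the same arm $j$.

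Test $j$ at once instead. After a success, keep it. After a failure, follow $\pi$, using the stored failure at its first request for $j$.

Condition on $\mu_A$ and the tape of $A$, which determines $\sigma$. If $\sigma<m$, the change gains at least $p\sigma(1-\mu_A)\ge p(1-\mu_A)$. If $\sigma=m$, it gains $\gamma(m,\mu_A)$. Except with negligible probability, $\mu_A\le\lambda_m-w$, and then both quantities are at least $p/2$. Both are always at least $-1$. So the expected gain is positive, contrary to $(\ast)$. ∎

By the claim, $\pi$ chooses a new arm $B$ after some history $H_1$ of length $t_1\le3s_A$. Let $x=s_A/t_1$ be the mean of $A$ at $H_1$.

Lemma 3.2 gives $x\le\lambda_{n-t_1}$. Applying Claim D.1 at $t=t_1-1$, and using $1/t_1\le w$, gives the other half of
$$\lambda_{n-t_1}-3w\le x\le\lambda_{n-t_1}. \tag{8}$$
In particular, $x=\frac12-O(n^{-0.3})$ and $t_1=(2+o(1))\,n^{0.7}$.

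### D.3 A condition under which $A$ is not pulled

Call $B$ *promising* if its posterior is Beta, with weight $\tau\in[n^{0.58},n^{0.66}]$ and mean at least $x-\sqrt{\log n/(7\tau)}$.

**Claim D.2.** If $B$ is promising and $m\ge n/2$, then $g_m(x+7w)\ge1$.

*Proof.* Let $a=x+7w$, $\delta=\tau^{-1/2}$ and $\ell=\lceil\tau\log n\rceil$. Since $w=o(\delta)$, the mean $Y_0$ of $B$ satisfies $Y_0-a\ge-\delta\sqrt{\log n}$.

Pull $B$ for $\ell$ rounds. Continue to the end if its posterior mean $Y_\ell$ exceeds $a$, and stop otherwise. This shows that
$$g_m(a)\ge\ell(Y_0-a)+(m-\ell)\,\mathbb E(Y_\ell-a)^+ .$$
The first term is at least $-n^{0.34}$.

At a fixed weight, Beta distributions increase stochastically with the mean. Applying (2) at the lowest promising mean gives
$$\Pr[\mu_B\ge a+2\delta]\ge n^{-2/7-o(1)} .$$
Given such a $\mu_B$, Chebyshev's inequality shows that the $\ell$ rewards average at least $a+\frac32\delta$ with probability at least $1-\tau/\ell\ge\frac12$. In that case
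$$Y_\ell-a\ge\frac{\frac32\ell\delta-\tau\delta\sqrt{\log n}}{\tau+\ell}\ge\delta\ge n^{-0.33}.$$
So the second term is at least $n^{1-0.33-2/7-o(1)}\ge n^{0.38}$. ∎

**Claim D.3.** Let $H$ be a $\pi$-history of length at most $n/4$ that extends $H_1$ by pulls of $B$ only. If $B$ is promising at $H$, then $\pi$ does not pull $A$ next.

*Proof.* Suppose that it does. Give $A$ a run of $L=\lceil10wt_1\rceil$ successes. By $(\ast)$, $\pi$ stays on $A$ throughout the run and pulls it again afterwards. At that point $m\ge n/2$ rounds remain, and the mean of $A$ is
$$x+\frac{L(1-x)}{t_1+L}=x+(5+o(1))\,w .$$
Under this posterior, $\mu_A\in[x+3w,\,x+7w]$ except with negligible probability. By (8), $\lambda_m\le x+3w$.

Consider the continuation of $\pi$ from here. Since $\gamma$ is affine in its second argument and at most $1$,
$$\mathbb E[\Gamma]=\mathbb E\sum_i\gamma(m_i,\mu_A)\le n\Pr[\mu_A<\lambda_m].$$
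The right side is negligible. Now apply Lemma 3.3, then Lemma 3.5 with $a=x+7w$, and then Claim D.2. The continuation has value at most $W-1/m$ plus a negligible term. This is less than $W\le V_m$, contrary to $(\ast)$. ∎

### D.4 Building arm $B$

Define $y\ge0$ by $\lambda_{n-t_1-y}=x$. By (8), $y\le12nw$. Let $s=\lceil y/2+n^{0.58}\rceil$, and let $\tau$ be the least integer $j>s$ such that
$$s/j\le x-\sqrt{\log n/(8j)} .$$
Then $s+1<\tau\le3s$. By minimality,
$$s/\tau=x-\sqrt{\log n/(8\tau)}-O(1/\tau)=\tfrac12-O(n^{-0.28}). \tag{9}$$
Hence $\tau=2s+O(n^{0.38})$, and so
$$\tau=y+(2+o(1))\,n^{0.58}\le13\,n^{0.65}\log n. \tag{10}$$

Starting at $H_1$, give $B$ first $s$ successes and then $\tau-s$ failures. We check that $\pi$ pulls $B$ in all of these rounds. After a success, this follows from $(\ast)$. After $j$ pulls of $B$, where $s<j<\tau$, the other arms are excluded as follows.

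- Arm $B$ is promising, so Claim D.3 excludes $A$.
- If $j\le y$, the mean of $B$ exceeds $\frac12$, so Lemma 3.2 excludes a test.
- If $j>y$, then $\lambda_{n-t_1-j}<x$, so Lemma 3.2 again excludes a test.

Call the resulting $\pi$-history $H_2$, and let $m=n-t_1-\tau$. From now on, all probabilities and values refer to the posteriors at $H_2$. By (10),
$$x-O(n^{-0.42})\le\lambda_m<x. \tag{11}$$
We have $\mu_A\ge x-w$ except with negligible probability, and $w=o(\tau^{-1/2})$. So (1) and (9) give
$$\kappa=\mathbb E(\mu_B-\mu_A)^+\le n^{-1/4+o(1)}\,\tau^{-1/2}\le n^{-0.54+o(1)}. \tag{12}$$

### D.5 The contradiction

Put $N=\lceil17\,n^{0.6}\log^2n\rceil$. There are $K-2\ge N$ binary arms, so Lemma 3.4 applies. We have $Np=n^{-0.4+o(1)}$, and $2N\kappa\le n^{0.07}$ by (12).

**Step 1: the binary arms add substantial value.** Let $k=\lceil n^{0.6}\rceil$. Consider the schedule that pulls $A$ for $k$ rounds, and then makes $k$ tests if the mean of $A$ is at most $x-4n^{-0.4}$.

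By (11), $\lambda_{m-2k}\ge x-3n^{-0.4}$. So each of these tests scores at least $n^{-0.4}$.

If the $k$ pulls yield $Z$ successes, the mean of $A$ moves by $(Z-kx)/(t_1+k)$. The tests are therefore made whenever $Z\le kx-9\sqrt k$. Except with negligible probability, $|\mu_A-x|\le w=o(k^{-1/2})$. By the central limit theorem, the tests are made with probability bounded below by a positive constant. Lemma 3.4 now gives $V_m-W\ge c\,n^{0.2}$ for an absolute constant $c>0$.

Let $\Gamma$ be the score of the continuation of $\pi$. This continuation is optimal, so Lemma 3.3 yields
$$\mathbb E[\Gamma]\ge V_m-W\ge c\,n^{0.2}. \tag{13}$$
By $(\ast)$ and Lemma 3.2, every term of $\Gamma$ lies in $[0,1]$.

**Step 2: $\pi$ begins with a long run on $B$.** Let $G$ be the event that (3) holds for the tapes of both $A$ and $B$. Its complement has negligible probability. Put $t_0=\lceil n^{0.52}\rceil$.

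On $G$, the mean of $B$ moves by at most $\sqrt{t_0}\,(\log n)/\tau=o(\tau^{-1/2})$ during its next $t_0$ pulls. By (9) and (10), it remains promising throughout. As long as only $B$ is pulled, Claim D.3 excludes $A$, while (11) and Lemma 3.2 exclude a test. So on $G$, the first $t_0$ rounds all go to $B$.

**Step 3: tests come early and score little.** Work on $G$, and suppose that the $i$-th test is made after $t$ rounds. Arm $A$ has been pulled at most $t$ times since $H_2$. By (3) and (11),
$$0\le\lambda_{m-t}-X_i\le\sqrt t\;n^{-0.7}\log n-\frac t{4n}.$$
It follows that $t\le16\,n^{0.6}\log^2n<N$. Maximizing the right side over $t$ also gives
$$\gamma(m_i,X_i)\le2\,n^{-0.4}\log^2n. \tag{14}$$

**Step 4: deleting the run on $B$.** Define an $N$-schedule as follows. Simulate the first $N$ rounds of $\pi$, using the real arm $A$ and privately drawn copies of all other arms. When $\pi$ pulls $A$, pull $A$. When $\pi$ makes a test, test a real binary arm. Skip every other simulated round.

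The simulated run has the same law as a run of $\pi$, so we use $\Gamma$ and $G$ for it too. Let $\Gamma'$ be the score of the schedule. Each test is made with the same $X_i$ as in the simulation, and no later. Hence all terms of $\Gamma'$ are non-negative.

On $G$, Steps 2 and 3 show that every test of $\pi$ is reproduced at least $t_0$ rounds earlier. Since $X_i\le\lambda_{m_i}\le\frac12$, this raises its score by at least $pt_0/2$. By (14),
$$\Gamma'\ge(1+\rho)\,\Gamma\ \text{ on }G,\qquad\text{where }\rho:=\frac{pt_0}{4\,n^{-0.4}\log^2n}=n^{-0.08-o(1)} .$$

Off $G$ we have $\Gamma\le n$ and $\Gamma'\ge0$. Also $Np=o(\rho)$. So Lemma 3.4 gives
$$V_m-W\ \ge\ (1-Np)\,\mathbb E[\Gamma']-2N\kappa\ \ge\ (1+\rho/2)\,\mathbb E[\Gamma]-n^{0.07}.$$
By (13), $\rho\,\mathbb E[\Gamma]/2\ge n^{0.12-o(1)}>n^{0.07}$. Therefore $V_m-W>\mathbb E[\Gamma]$, which contradicts (13). ∎
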